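\documentclass[a4paper,twoside,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem*{thmintr}{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kg}{\mathbb{K}}
\newcommand{\Fk}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Reflections and the Period Morphism for K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Rizov's theorem that the period morphism for polarized K3 surfaces descends to the canonical model over $\Q$ of the Shimura variety of $\SO(2,19)$. A divisor class on a K3 surface gives a reflection which, as a Hecke operator, fixes the period point. These reflections are invariant under $\Aut(\C)$, and by linear algebra they determine the period morphism. The argument uses no abelian varieties, no absolute Hodge cycles and no reciprocity law.
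\end{abstract}

\maketitle
\section*{Introduction}

The moduli space of polarized K3 surfaces is defined over $\Q$ because its moduli problem is. The Shimura variety of $\SO(2,19)$ is defined over $\Q$ for a different reason: it has a canonical model in the sense of Deligne (\cite{D-ShV1}, \cite{D-ShV2}). Over $\C$ the two spaces are related by periods, and one asks whether this transcendental relation respects the two $\Q$-structures.

Let $d\geq 1$ and let $\Kg \subset \SO(2,19)(\A_f)$ be an open subgroup of a principal congruence subgroup of level $n\geq 3$. Let $\Fk_{2d,\Kg}$ be the moduli space of K3 surfaces with a primitive polarization of degree $2d$ and a level $\Kg$-structure constructed in \cite{Riz-MK3}, and let
$$
 j_{d,\Kg,\C} \colon \Fk_{2d,\Kg}\otimes \C \to Sh_\Kg(\SO(2,19),\Omega^\pm)_\C
$$
be the period morphism (see Section \ref{PerSect}). In this note we give a new proof of the main result of \cite{Riz-CM}.

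\begin{thmintr}[Rizov]
The morphism $j_{d,\Kg,\C}$ is the base change of an \'etale morphism
$$
 j_{d,\Kg} \colon \Fk_{2d,\Kg}\otimes \Q \to Sh_\Kg(\SO(2,19),\Omega^\pm)
$$
to the canonical model over $\Q$.
\end{thmintr}

The proof has two parts. To a point $y$ of the Shimura variety at infinite level we attach the set $R(y)$ of reflections in $\SO(2,19)(\A_f)$ that fix it. We first show that a holomorphic family of points which is open in the period domain is determined by these sets (Proposition \ref{Rigidity}). Next we observe that conjugating $y$ by $\sigma\in\Aut(\C)$ does not change $R(y)$, since Hecke operators are defined over $\Q$. If $y$ is the period point of a K3 surface, then conjugating the surface does not change $R(y)$ either, since $R(y)$ consists of the reflections in divisor classes. Hence the period map $j$ coincides with $\sigma^{-1}\circ j\circ\sigma$.

Let us compare this with the earlier proofs. Rizov establishes the reciprocity law for K3 surfaces of Picard number 20, by reducing it through the construction of Shioda and Inose to the theorem of Shimura and Taniyama, and concludes by density. Madapusi Pera (Section 5 in \cite{MP}) gives a second proof, which rests on the Kuga-Satake construction and on the theorem that the Kuga-Satake correspondence is absolutely Hodge. Taelman (Section 5 in \cite{Tae}) gives the corresponding statement for stacks. Both proofs compare the two actions of $\Aut(\C)$ by relating K3 surfaces to abelian varieties. Here that step disappears. Beyond what is needed to construct the period morphism over $\C$, the only fact we use about K3 surfaces is the Lefschetz theorem on $(1,1)$-classes.

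Several ingredients are borrowed. The density of the periods of surfaces of Picard number 20 is classical and is central to \cite{Riz-CM}; we need it only as the density of rational planes in a real Grassmannian. The twist by the determinant in \eqref{Twist} is taken from \cite{Tae}. The idea of controlling conjugates of a Shimura variety by stabilizers in the Hecke group comes from the work surrounding Kazhdan's conjugation theorem. See in particular Section 3 in \cite{Var}, where such stabilizers are used to show that a Shimura variety of adjoint type has no non-trivial equivariant automorphism. Proposition \ref{Rigidity} is a local relative of that statement which needs only reflections. This is what lets us apply it to K3 surfaces, and to our knowledge that application is new.

\medskip
\noindent{\bf Notations and Conventions}

\medskip
\noindent{\bf Lattices and Groups.} We write $\A_f=\hat\Z\otimes\Q$, and subscripts denote extension of scalars. An ad\`elic vector or matrix is \emph{rational} if it comes from $\Q$ under the diagonal embedding. Fix $d$ and let $(L,\psi)$ be the primitive cohomology lattice of a primitively polarized K3 surface of degree $2d$, with the negative of the intersection form. It has rank $21$ and signature $(2-,19+)$. Put $V=L_\Q$ and $G=\SO(V,\psi)$. Let $\Kg_n\subset G(\A_f)$ be the group of elements that preserve $L_{\hat\Z}$ and act trivially on $L/nL$. A subgroup of $G(\A_f)$ is \emph{small} if it is open and contained in $\Kg_n$ for some $n\geq 3$.

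\medskip
\noindent{\bf Cohomology.} For a polarized complex K3 surface $(X,\lambda)$ we denote by $P_B(X)\subset H^2_B(X,\Q(1))$ and $P_{\rm et}(X)\subset H^2_{\rm et}(X,\hat\Z(1))$ the orthogonal complements of $c_1(\lambda)$, and by $h_X$ the Hodge structure on $P_B(X)$. We identify $P_B(X)\otimes\A_f$ with $P_{\rm et}(X)\otimes\Q$. For $\sigma\in\Aut(\C)$, pull-back along the isomorphism of schemes $X^\sigma\to X$ gives an isometry $\sigma_f\colon P_{\rm et}(X)\to P_{\rm et}(X^\sigma)$. It is compatible with Chern classes of line bundles.

\section{Hodge Structures and Reflections}

\subsection{The Period Domain}
Let $\Omega^\pm$ be the complex manifold of lines $\C\omega\subset V_\C$ with $\psi(\omega,\omega)=0$ and $\psi(\omega,\bar\omega)<0$. We view a point of $\Omega^\pm$ as the Hodge structure $h$ of weight $0$ on $V$ with $V^{1,-1}=\C\omega$ and $V^{0,0}=\{\omega,\bar\omega\}^\perp$. The real and imaginary parts of $\omega$ span an oriented negative definite plane in $V_\R$. This identifies $\Omega^\pm$ with the set of all such planes, which is open in the Grassmannian of oriented planes. Reversing the orientation is an antiholomorphic involution $h\mapsto\bar h$ without fixed points. We write $\Pi(h)$ for the plane without its orientation, and
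$$
 N(h)=V\cap\Pi(h)^\perp
$$
for the space of rational Hodge classes. The form $\psi$ is positive definite on $\Pi(h)^\perp$.

\subsection{Reflections}\label{ReflSect}
Let $w\in V_{\A_f}$ be a vector with $\psi(w,w)\in\A_f^\times$. By the \emph{reflection} in $w$ we mean the isometry
$$
 \tau_w(x)=-x+2\,\frac{\psi(x,w)}{\psi(w,w)}\,w .
$$
It is the negative of the usual reflection in the hyperplane $w^\perp$. Its determinant is $(-1)^{20}=1$, so $\tau_w\in G(\A_f)$. For every isometry $g$ we have $g\tau_wg^{-1}=\tau_{gw}$. The module of vectors fixed by $\tau_w$ is $\A_fw$, and therefore
\begin{equation}\label{SameRefl}
 \tau_w=\tau_{w'} \iff w\in\A_f^\times w'.
\end{equation}

\begin{lem}\label{ReflLemma}
Let $h\in\Omega^\pm$. The reflections that lie in $G(\Q)$ and fix $h$ are exactly the $\tau_v$ with $0\neq v\in N(h)$.
\end{lem}
\begin{proof}
Suppose that $\tau_w\in G(\Q)$. Kernels commute with extension of scalars from $\Q$ to $\A_f$, so $\A_fw=\ker(\tau_w-1)$ is generated by a vector $v\in V$. Then $\psi(v,v)\neq0$ and $\tau_w=\tau_v$. Now $\tau_v$ fixes $h=\C\omega$ if and only if $\omega$ lies in one of its eigenspaces $\C v$ and $v^\perp$. The first case is impossible because $\omega$ is isotropic. The second means that $v\in N(h)$.
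\end{proof}

\section{The Shimura Variety and its Hecke Operators}

\subsection{The Canonical Model}\label{CanSect}
For a small subgroup $\Kg$ let $Sh_\Kg=Sh_\Kg(G,\Omega^\pm)$ be the canonical model. It is a smooth quasi-projective scheme over $\Q$ with
$$
 Sh_\Kg(\C)=G(\Q)\backslash\Omega^\pm\times G(\A_f)/\Kg .
$$
We use the following standard facts.

\begin{enumerate}
\item[(S1)] For $g\in G(\A_f)$ the arithmetic group $G(\Q)\cap g\Kg g^{-1}$ is torsion free, and $h\mapsto[h,g]_\Kg$ is a holomorphic covering map from $\Omega^\pm$ onto an open and closed subset of $Sh_\Kg(\C)$ (cf. Lemma 5.13 in \cite{Mil}). Every holomorphic map from a smooth complex variety to $Sh_\Kg(\C)$ is algebraic (Borel; Theorem 3.14 in \cite{Mil}).
\item[(S2)] As the center of $G$ is trivial, one has
$$
 Sh(\C):=\varprojlim_\Kg Sh_\Kg(\C)=G(\Q)\backslash\Omega^\pm\times G(\A_f)
$$
(Theorem 5.28 in \cite{Mil}). The group $G(\A_f)$ acts on this set by the \emph{Hecke operators} $[h,g]\cdot t=[h,gt]$.
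\item[(S3)] The transition maps and the Hecke operators of the system $(Sh_\Kg)_\Kg$ are defined over $\Q$. This is part of the definition of a canonical model (2.2.5 in \cite{D-ShV2}; if one defines the models one level at a time, it is Theorem 13.6 in \cite{Mil}). So $\Aut(\C)$ acts on $Sh(\C)$, commuting with $G(\A_f)$.
\end{enumerate}

\subsection{The Reflections Fixing a Point}

\begin{dfn}
For $y\in Sh(\C)$ let $R(y)$ be the set of reflections $\tau\in G(\A_f)$ with $y\cdot\tau=y$.
\end{dfn}

By (S3) we have
\begin{equation}\label{RGalois}
 R(\sigma y)=R(y)\qquad\text{for all }\sigma\in\Aut(\C).
\end{equation}
By (S2) an element $t\in G(\A_f)$ fixes $[h,g]$ if and only if $gtg^{-1}$ lies in $G(\Q)$ and fixes $h$. Hence Lemma \ref{ReflLemma} gives
\begin{equation}\label{RFormula}
 R([h,g])=\{\tau_{g^{-1}v}\ |\ 0\neq v\in N(h)\}.
\end{equation}
This set is empty for a very general point. Nevertheless, in a family it determines the point.

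\begin{prp}\label{Rigidity}
Let $U$ be a connected complex manifold, let $h_1,h_2\colon U\to\Omega^\pm$ be holomorphic maps with $h_1$ open, and let $g_1,g_2\in G(\A_f)$. If
$$
 R([h_1(u),g_1])=R([h_2(u),g_2])\qquad\text{for all }u\in U,
$$
then $[h_1(u),g_1]=[h_2(u),g_2]$ for all $u\in U$.
\end{prp}
\begin{proof}
Put $g=g_2g_1^{-1}$. By \eqref{RFormula} and \eqref{SameRefl} the hypothesis implies
\begin{equation}\label{Lines}
 \text{if } 0\neq v\in N(h_1(u)),\text{ then } gv=cv' \text{ for some } c\in\A_f^\times,\ v'\in N(h_2(u)).
\end{equation}

\noindent{\bf Step 1.} \emph{The element $g$ is rational.}
Choose $h\in h_1(U)$ and a non-zero real vector $w_0\in\Pi(h)^\perp$. For $w\in V_\R$ close to $w_0$, the orthogonal projection of the oriented plane $h$ to $w^\perp$ is an oriented plane close to $h$, so it belongs to the open set $h_1(U)$. Hence there is an open ball $B\subset V_\R\setminus\{0\}$ around $w_0$ in which every rational vector lies in $N(h_1(u))$ for some $u$.

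Choose a basis $v_1,\dots,v_{21}$ of $V$ contained in $B$, and let $v_0\in B$ be its barycenter. By \eqref{Lines} we can write $gv_i=c_iv_i'$ with $c_i\in\A_f^\times$ and $v_i'\in V$ for $0\leq i\leq21$. The vectors $v_1',\dots,v_{21}'$ form a basis of $V_{\A_f}$, hence of $V$, and
$$
 21\,v_0'=\sum_{i=1}^{21}\frac{c_i}{c_0}\,v_i' .
$$
So all $c_i/c_0$ are rational, that is, $g=c_0q$ for a $\Q$-linear automorphism $q$ of $V$. Since $g$ is an isometry, $c_0^2$ is rational. Since $\det g=1$, also $c_0^{21}$ is rational. Hence $c_0\in\Q^\times$ and $g\in G(\Q)$.

\medskip
\noindent{\bf Step 2.} \emph{The planes agree.}
We now have $[h_2(u),g_2]=[g^{-1}h_2(u),g_1]$. Replacing $(h_2,g_2)$ by $(g^{-1}h_2,g_1)$, we may assume that $g=1$. Then \eqref{Lines} says that $N(h_1(u))\subset N(h_2(u))$ for all $u$. If the plane $\Pi(h_1(u))$ is defined over $\Q$, then $N(h_1(u))$ spans its orthogonal complement, and so $\Pi(h_2(u))=\Pi(h_1(u))$. Rational planes are dense in the Grassmannian and $h_1$ is open, so such $u$ are dense in $U$. By continuity $\Pi(h_2(u))=\Pi(h_1(u))$ for all $u$.

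\medskip
\noindent{\bf Step 3.} \emph{The orientations agree.}
The connected space $U$ is the disjoint union of the closed sets $\{h_2=h_1\}$ and $\{h_2=\bar h_1\}$, so it equals one of them. In the second case $h_1$ would be both holomorphic and antiholomorphic, hence constant. As $h_1$ is open, we conclude that $h_2=h_1$.
\end{proof}

\section{The Field of Definition of the Period Morphism}

In Sections \ref{LevelSect} and \ref{PerSect} we recall the objects that occur in the theorem, for all levels at once. The proof is given in Section \ref{ProofSect}.

\subsection{Level Structures}\label{LevelSect}
Let $Z=\prod_p\{\pm1\}\subset\hat\Z^\times$, acting on $V_{\A_f}$ by scalars. As $\dim V$ is odd, we have a homomorphism
\begin{equation}\label{Twist}
 \eps\colon\Orth(V)(\A_f)\to G(\A_f),\qquad \eps(g)=\det(g)\,g .
\end{equation}
It has kernel $Z$, is the identity on $G(\A_f)$, and maps $\Orth(V)(\Q)$ to $G(\Q)$.

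Fix a small subgroup $\Kg$. By Section 6 in \cite{Riz-MK3}, $\Fk_{2d,\Kg,\Q}$ is a smooth algebraic space over $\Q$, \'etale over the moduli stack of primitively polarized K3 surfaces of degree $2d$. By a \emph{chart} we mean a connected affine $\Q$-scheme $S$ with an \'etale morphism to $\Fk_{2d,\Kg,\Q}$. Fix a chart. It carries a family of polarized K3 surfaces $(X_s,\lambda_s)$. At each geometric point $s$, the level structure gives a $\pi_1^{\rm alg}(S,s)$-stable $\Kg$-orbit of isometries $\alpha\colon L_{\hat\Z}\to P_{\rm et}(X_s)$. We retain only the $\Kg Z$-orbit $I_s$ that it generates.

For an open subgroup $\Kg'\subset\Kg$ the group $\Kg'Z=\eps^{-1}(\Kg')$ is open in $\Orth(L_{\hat\Z})$. So the finite sets $I_s/\Kg'Z$ are the fibers of a finite \'etale cover $S_{\Kg'}\to S$. These covers form a projective system of $\Q$-schemes with $S_\Kg=S$. Put
$$
 \tilde S=\{(s,\alpha)\ |\ s\in S(\C),\ \alpha\in I_s\}.
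$$
Then $S_{\Kg'}(\C)=\tilde S/\Kg'Z$, and the action of $\Aut(\C)$ on this set is induced by $\sigma(s,\alpha)=(\sigma s,\sigma_f\circ\alpha)$, where $X_{\sigma s}=X_s^\sigma$.

\subsection{The Period Morphism}\label{PerSect}
For $(s,\alpha)\in\tilde S$ choose an isometry $a\colon P_B(X_s)\to V$ and put
\begin{equation}\label{PerDef}
 j(s,\alpha)=[\,a\,h_{X_s}a^{-1},\ \eps(a\circ\alpha)\,]\in Sh(\C).
\end{equation}
Replacing $a$ by $qa$ with $q\in\Orth(V)(\Q)$ moves both entries by $\eps(q)=\pm q\in G(\Q)$, so $j(s,\alpha)$ does not depend on $a$. For $k\in\Kg Z$ we have $j(s,\alpha k)=j(s,\alpha)\cdot\eps(k)$. Hence $j$ induces maps
$$
 j_{\Kg'}\colon S_{\Kg'}(\C)\to Sh_{\Kg'}(\C).
$$

\begin{rem}
In Section 2.4 of \cite{Riz-CM} the period point is defined as $[a\,h_{X_s}a^{-1},a\circ\alpha]_\Kg$, for a marking $a$ such that $a\circ\alpha$ has determinant $1$. So $j_\Kg$ is the restriction of $j_{d,\Kg,\C}$ to the chart. Such a marking exists only if level structures satisfy a condition on orientations (cf. Remark 5.12 in \cite{Tae}). Formula \eqref{PerDef} and the proof below are valid with or without that condition.
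\end{rem}

Let $x_0=(s_0,\alpha_0)\in\tilde S$ and let $U\subset S(\C)$ be an open ball around $s_0$. By parallel transport, $\alpha_0$ and an isometry $P_B(X_{s_0})\to V$ extend to families $\alpha_u$ and $a_u$ for $u\in U$. Put $x(u)=(u,\alpha_u)\in\tilde S$. For every $\Kg'$ the image $x_{\Kg'}(u)$ of $x(u)$ in $S_{\Kg'}(\C)$ defines a continuous, hence holomorphic, section over $U$ of the covering $S_{\Kg'}(\C)\to S(\C)$. Further,
\begin{equation}\label{LocalForm}
 j(x(u))=[h_1(u),g_1],
\end{equation}
where $g_1=\eps(a_u\circ\alpha_u)$ is constant and $h_1(u)=a_uh_{X_u}a_u^{-1}$ is the classical period map. Since $S$ is \'etale over the moduli stack, the family is a universal deformation of each of its polarized fibers. The local Torelli theorem says that $h_1\colon U\to\Omega^\pm$ is then a local biholomorphism (see Chapter 6 in \cite{Huy}). Thus every $j_{\Kg'}$ is a local biholomorphism, and by (S1) it is an \'etale morphism $S_{\Kg',\C}\to Sh_{\Kg',\C}$.

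\subsection{Proof of the Main Theorem}\label{ProofSect}

\begin{lem}\label{Lefschetz}
For $x\in\tilde S$ and $\sigma\in\Aut(\C)$ we have $R(j(\sigma x))=R(j(x))$.
\end{lem}
\begin{proof}
Let $x=(s,\alpha)$. By the Lefschetz theorem on $(1,1)$-classes, the Hodge classes in $P_B(X_s)$ are the rational multiples of the classes $c_1(M)$ of line bundles with $(M,\lambda_s)=0$. Scalars do not affect reflections, so \eqref{RFormula} and \eqref{PerDef} give
$$
 R(j(x))=\bigl\{\tau_{\alpha^{-1}c_1(M)}\ \big|\ M\in\Pic(X_s),\ (M,\lambda_s)=0,\ c_1(M)\neq0\bigr\}.
$$
The map $M\mapsto M^\sigma$ is a bijection $\Pic(X_s)\to\Pic(X_s^\sigma)$ that preserves these conditions, and $(\sigma_f\circ\alpha)^{-1}c_1(M^\sigma)=\alpha^{-1}c_1(M)$.
\end{proof}

\begin{thm}\label{Main}
Let $d\geq1$ and let $\Kg$ be a small subgroup. On every chart we have $j(\sigma x)=\sigma j(x)$ for all $x\in\tilde S$ and $\sigma\in\Aut(\C)$. Consequently there is an \'etale morphism $j_{d,\Kg}\colon\Fk_{2d,\Kg,\Q}\to Sh_\Kg(G,\Omega^\pm)$ with $j_{d,\Kg}\otimes\C=j_{d,\Kg,\C}$.
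\end{thm}
\begin{proof}
Fix $\sigma$ and $x_0=(s_0,\alpha_0)\in\tilde S$. Take $U$ and $x(u)$ as in Section \ref{PerSect} and put
$$
 y(u)=\sigma^{-1}j(\sigma x(u))\in Sh(\C).
$$

\noindent{\bf Step 1.} \emph{We have $y(u)=[h_2(u),g_2]$ with $h_2$ holomorphic and $g_2$ constant.}
The image of $y(u)$ in $Sh_{\Kg'}(\C)$ is
$$
 y_{\Kg'}(u)=(\sigma^{-1}\circ j_{\Kg'}\circ\sigma)(x_{\Kg'}(u)).
$$
The map $\sigma^{-1}\circ j_{\Kg'}\circ\sigma$ is a morphism of complex varieties, namely the base change of $j_{\Kg'}$ along $\sigma^{-1}$. Hence $y_{\Kg'}$ is holomorphic. Write $y(s_0)=[h_0,g_2]$. As $U$ is simply connected, (S1) shows that for each $\Kg'$ there is a unique holomorphic map $h_{\Kg'}\colon U\to\Omega^\pm$ with $h_{\Kg'}(s_0)=h_0$ and $y_{\Kg'}(u)=[h_{\Kg'}(u),g_2]_{\Kg'}$. The map $h_{\Kg'}$ also lifts $y_\Kg$, so by uniqueness it equals $h_2:=h_\Kg$. Passing to the limit over $\Kg'$ we get $y(u)=[h_2(u),g_2]$.

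\medskip
\noindent{\bf Step 2.} \emph{The map $j$ commutes with $\sigma$.}
By \eqref{RGalois} and Lemma \ref{Lefschetz} we have, for all $u\in U$,
$$
 R(y(u))=R(j(\sigma x(u)))=R(j(x(u))).
$$
By \eqref{LocalForm} and Step 1, Proposition \ref{Rigidity} applies and gives $y(u)=j(x(u))$. For $u=s_0$ this reads $j(\sigma x_0)=\sigma j(x_0)$.

\medskip
\noindent{\bf Step 3.} \emph{Descent.}
A morphism between the complexifications of two varieties over $\Q$ that commutes with $\Aut(\C)$ on complex points comes from a unique morphism over $\Q$ (Proposition 13.1 in \cite{Mil}). So $j_\Kg$ descends to a morphism $S\to Sh_\Kg$, which is \'etale because it is so over $\C$. The morphisms obtained from two charts agree on their fiber product over $\Fk_{2d,\Kg,\Q}$, since that scheme is reduced and they agree on its complex points. Hence they glue to the required morphism $j_{d,\Kg}$.
\end{proof}

\subsection{Complex Multiplication}
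For completeness we deduce the main theorem of complex multiplication for K3 surfaces, following Section 3.9 in \cite{Riz-CM}. The case of Picard number 20, which is the starting point there, is now a consequence. This is the only place where the reciprocity law enters.

Let $(X,\lambda)$ be a primitively polarized complex K3 surface of degree $2d$ such that the Mumford-Tate group $T$ of $P_B(X)$ is a torus. Let $E\subset\C$ be the field of definition of the Hodge cocharacter, and let $r_X\colon\A_E^\times\to T(\A_f)$ be the homomorphism given by its norm from $E$ to $\Q$. Let $\sigma\in\Aut(\C/E)$ and $b\in\A_E^\times$ satisfy ${\rm art}_E(b)=\sigma|_{E^{\rm ab}}$, with the Artin map normalized as in \cite{Mil}. The reciprocity law of the canonical model (Section 12 in \cite{Mil}) says that
$$
 \sigma[a\,h_Xa^{-1},g]=[a\,h_Xa^{-1},\ a\,r_X(b)a^{-1}g]
$$
for every isometry $a\colon P_B(X)\to V$ and every $g\in G(\A_f)$.

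\begin{cor}[Rizov]
There is a Hodge isometry $\eta\colon P_B(X)\to P_B(X^\sigma)$ such that $\sigma_f=\eta\circ r_X(b)$ on $P_B(X)\otimes\A_f$.
\end{cor}
\begin{proof}
Choose a level $\Kg_3$-structure on $(X,\lambda)$ with representative $\alpha$, a chart through the resulting point, and isometries $a\colon P_B(X)\to V$ and $a'\colon P_B(X^\sigma)\to V$. Theorem \ref{Main} and the reciprocity law give
$$
 [a'h_{X^\sigma}a'^{-1},\ \eps(a'\sigma_f\alpha)]=[a\,h_Xa^{-1},\ \eps(a\,r_X(b)\alpha)].
$$
Let $q\in G(\Q)$ carry the pair on the right to the pair on the left. Then $\eta_0=a'^{-1}qa$ is a Hodge isometry and $\sigma_f=z\,\eta_0\circ r_X(b)$ for some $z\in Z$.

The non-zero weights of $T$ on the quadratic space $P_B(X)$ occur in opposite pairs, and the dimension is odd. So $T$ fixes a non-zero vector $v\in P_B(X)$. This is a Hodge class, hence a rational multiple of a divisor class, and so $\sigma_f(v)$ is rational. From $\sigma_f(v)=z\,\eta_0(v)$ we see that $z$ is rational, that is, $z=\pm1$. Take $\eta=z\eta_0$.
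\end{proof}

\subsection{Final Comments}
{\bf (A) The canonical model.} The existence of the canonical model is presupposed by the statement of the theorem, and we take it from \cite{D-ShV2}. The proof of Theorem \ref{Main} uses nothing about its construction. It applies word for word to any model of the system $(Sh_{\Kg,\C})_\Kg$ over $\Q$ that satisfies (S3). This agrees with the uniqueness of Hecke equivariant models for adjoint groups proved in \cite{Var}.

\medskip
\noindent{\bf (B) The moduli space.} The comparison of $j$ with its conjugate takes place on an arbitrarily small ball. For this reason we need neither the global Torelli theorem, nor any information about monodromy groups or about the connected components of $\Fk_{2d,\Kg,\C}$.

\end{document}
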